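\documentclass{amsart}
\usepackage{hyperref}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{lemma}{Lemma}
\newtheorem*{cineq}{Cut-Off Inequality}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\e}{e}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[A cut-off inequality and standing waves]{A cut-off inequality for systems with variational structure and a short construction of standing waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alikakos and Fusco on the existence and exponential decay of a standing wave for a bistable elliptic system on a periodic domain. The energy is minimized without constraints. One elementary inequality, which bounds the energy beyond a period cell by the $L^2$ distance to a well on that cell, yields both the limits at infinity and the rate of convergence.
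\end{abstract}

\maketitle

\section{Introduction}\label{intro}
This note concerns the elliptic system
\[
\Delta u=W_u(u), \qquad u:\Omega\subset\R^n\to\R^m,
\]
where $W_u$ is the gradient of a potential $W\in C^2(\R^m)$. It is the Euler--Lagrange equation of $J_\Omega$, where
\[
J_A(u):=\int_A\Big(\frac12|\nabla u|^2+W(u)\Big)\dd x .
\]
The potential has two wells, and they lie in a ball to which the problem can be confined.

\begin{hypothesis}\label{h1}
$W$ is nonnegative and vanishes at exactly two points $a_-\neq a_+$.
\end{hypothesis}

\begin{hypothesis}\label{h2}
For some $M\geq\max\{|a_-|,|a_+|\}$ we have $W(tz)\geq W(z)$ whenever $|z|=M$ and $t\geq1$.
\end{hypothesis}

Points of $\R^n$ are written $x=(s,y)\in\R\times\R^{n-1}$. As usual, a domain is a nonempty connected open set.

\begin{hypothesis}\label{h3}
$\Omega$ is a $C^2$ domain. For some $L,R>0$ it is invariant under $(s,y)\mapsto(s\pm L,y)$ and is contained in $\{|y|\leq R\}$.
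\end{hypothesis}

A \emph{standing wave} is a solution of
\begin{equation}\label{bvp}
\begin{cases}
\Delta u=W_u(u), &\text{in }\Omega,\medskip\\
\dfrac{\partial u}{\partial n}=0, &\text{on }\partial\Omega,\medskip\\
u(s,y)\to a_\pm, &\text{as } s\to\pm\infty,\text{ uniformly in } y.
\end{cases}
\end{equation}
Our purpose is a simple proof of the following result of Alikakos and Fusco \cite[Theorem 1]{af}.

\begin{theorem}\label{teo-1}
Under Hypotheses \ref{h1}--\ref{h3}, problem \eqref{bvp} has a classical solution $u\in C^2(\Omega;\R^m)\cap C^1(\overline\Omega;\R^m)$. If $D^2W(a_+)$ is positive definite, then there are $K,\kappa>0$ such that
\[
|u(s,y)-a_+|\leq K\e^{-\kappa s}, \text{ for } (s,y)\in\Omega,\ s>0.
\]
The corresponding estimate holds for $s<0$ if $D^2W(a_-)$ is positive definite.
\end{theorem}

In \cite{af} it is also assumed that $W$ increases along rays near the wells and that one cross section of $\Omega$ is connected. We need neither assumption. The inequality $|a_\pm|\leq M$ is used there without being stated, since the solution constructed satisfies $|u|\leq M$. It follows from the other conditions except in one degenerate configuration, in which the conclusion can fail (see Section \ref{wells}).

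For $\Omega=\R$, problem \eqref{bvp} is the heteroclinic connection problem; see \cite{ste,rab,af2,sou} and the monograph \cite{afs}. The proof in \cite{af} minimizes under a pointwise constraint, which is then removed by means of a replacement lemma, a family of scalar comparison problems, and a lower bound for the energy away from the wells.

The work closest to ours is that of Byeon, Montecchiari, and Rabinowitz \cite{bmr}. They treat more general potentials, under growth conditions but with no monotonicity at the wells, by minimizing without constraints. Our admissible class and the plan of cutting a minimizing sequence come from this approach. As set out by Alves \cite[Section 3]{alves}, it locates the first cell on which a map leaves a neighborhood of a well. A return to that well is then excluded by combining a uniform lower bound for the energy of such an exit \cite[Proposition 2.14]{bmr} with the selection of a cell on which linear interpolation is cheap.

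The proof below needs no first exit, no uniform lower bound, and no selection of a cell. We cut with a sine instead of a linear function, as in the IMS localization of Schr\"odinger operators \cite[Section 3.1]{cfks}. The cost of the cut then involves no derivatives, so the resulting inequality passes to weak limits on every cell. In the limit it says that
\[
\text{energy to the right of a cell}\ \leq\ C\int_{\text{cell}}|u-a_+|^2\dd x,
\]
and likewise on the left with $a_-$. Far to the left, this prevents a limit with positive energy from approaching the wrong well. Far to the right, it gives exponential decay by hole filling \cite{widman}, so no barrier is needed.

The maximum principle of \cite{af} plays no role in this argument. For completeness we include a brief proof of it, in the following form.

\begin{theorem}\label{teo-2}
Let $W:\R^m\to[0,\infty)$ be continuous with $W(a)=0$, and let $t\mapsto W(a+t\nu)$ be strictly increasing on $[0,r_0]$ for every unit vector $\nu$. Let $A\subset\R^n$ be a bounded Lipschitz open set, and let $u\in W^{1,2}(A;\R^m)\cap L^\infty(A;\R^m)$ minimize $J_A$ among maps with the same trace. If $0<2r\leq r_0$ and $|u-a|\leq r$ on $\partial A$, then $|u-a|\leq r$ a.e.\ in $A$.
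\end{theorem}

Section \ref{section2} contains the Cut-Off Inequality. In Section \ref{section3} we find a minimizer, and in Section \ref{section4} we finish the proof of Theorem \ref{teo-1}. Section \ref{section5}, which is independent of the others, treats Theorem \ref{teo-2} and the position of the wells.

\section{The Cut-Off Inequality}\label{section2}

\subsection{The admissible class}
For $k\in\Z$, we split $\Omega$ into a cell and the two parts on either side of it:
\begin{gather*}
\omega_k:=\Omega\cap\{kL\leq s<(k+1)L\},\\
\Omega_k^-:=\Omega\cap\{s<kL\},\qquad \Omega_k^+:=\Omega\cap\{s\geq(k+1)L\}.
\end{gather*}
The cells are translates of one another and have finite positive measure. Set
\begin{gather*}
d_k^\pm(v):=\int_{\omega_k}|v-a_\pm|^2\dd x,\\
X:=\big\{v\in W^{1,2}_{\rm loc}(\Omega;\R^m)\ \big|\ d_k^\pm(v)\to0\text{ as }k\to\pm\infty\big\},\qquad c:=\inf_XJ_\Omega .
\end{gather*}
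Interpolating linearly between $a_-$ and $a_+$ across $\omega_0$ shows that $c<\infty$. Translation by a period preserves both $X$ and $J_\Omega$.

Let $\Lambda:=\max_{|z|\leq M}\|D^2W(z)\|$. Since $W$ and $W_u$ vanish at $a_\pm$, Taylor's formula gives
\begin{equation}\label{taylor}
W(z)\leq\frac\Lambda2|z-a_\pm|^2,\qquad |W_u(z)|\leq\Lambda|z-a_\pm|,\qquad\text{for }|z|\leq M.
\end{equation}

\subsection{The inequality}
We fix $C:=\dfrac{\pi^2}{8L^2}+\dfrac\Lambda2$.

\begin{cineq}
Let $v\in X$ satisfy $|v|\leq M$ and $J_\Omega(v)<\infty$. Then, for every $k\in\Z$ and for both signs,
\begin{equation}\label{cut}
J_{\Omega_k^\pm}(v)\leq J_\Omega(v)-c+C\,d_k^\pm(v).
\end{equation}
\end{cineq}

\begin{proof}
Let $\theta(s)$ equal $0$ for $s\leq kL$, equal $\pi/2$ for $s\geq(k+1)L$, and be affine in between. The map
\[
w:=a_-+(v-a_-)\sin\theta
\]
equals $a_-$ on $\Omega_k^-$ and $v$ on $\Omega_k^+$, so $w\in X$. On $\omega_k$, the Cauchy--Schwarz inequality in $\R^2$ gives
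\[
|\nabla w|^2\leq\Big(|\nabla v|\sin\theta+\frac{\pi}{2L}|v-a_-|\cos\theta\Big)^2\leq|\nabla v|^2+\frac{\pi^2}{4L^2}|v-a_-|^2 .
\]
Moreover $|w|\leq M$, so $W(w)\leq\frac\Lambda2|v-a_-|^2$ by \eqref{taylor}. Therefore
\[
c\leq J_\Omega(w)\leq J_{\omega_k\cup\Omega_k^+}(v)+C\,d_k^-(v)=J_\Omega(v)-J_{\Omega_k^-}(v)+C\,d_k^-(v).
\]
For the other sign, use $w:=a_++(v-a_+)\cos\theta$.
\end{proof}

\section{The unconstrained variational problem}\label{section3}
We first record the usual compactness statement.

\begin{lemma}\label{compact}
Let $v_j\in W^{1,2}_{\rm loc}(\Omega;\R^m)$ satisfy $|v_j|\leq M$ and $\sup_jJ_\Omega(v_j)<\infty$. Then a subsequence converges a.e.\ to some $v\in W^{1,2}_{\rm loc}(\Omega;\R^m)$, and along it
\[
d_k^\pm(v_j)\to d_k^\pm(v),\qquad J_A(v)\leq\liminf_{j\to\infty}J_A(v_j),
\]
for all $k\in\Z$ and all measurable $A\subset\Omega$. If $J_\Omega(v)=0$, then $v\equiv a_-$ or $v\equiv a_+$.
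\end{lemma}

\begin{proof}
By Rellich's theorem on balls contained in $\Omega$ and a diagonal argument, we may assume that $v_j\to v$ a.e.\ and $\nabla v_j\rightharpoonup\nabla v$ in $L^2(\Omega)$. Dominated convergence gives the first assertion. Weak lower semicontinuity of the $L^2$ norm and Fatou's lemma give the second. The last one holds because $\Omega$ is connected.
\end{proof}

\begin{proposition}\label{minimize}
There exists $u\in X$ with $|u|\leq M$ and $J_\Omega(u)=c$. It satisfies
\begin{equation}\label{key}
J_{\Omega_k^\pm}(u)\leq C\,d_k^\pm(u),\text{ for all }k\in\Z.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a limit with positive energy.}
Let $\{u_j\}\subset X$ be a minimizing sequence. The radial projection onto the ball $\{|z|\leq M\}$ is $1$-Lipschitz and, by Hypothesis \ref{h2}, it fixes $a_\pm$ and does not increase $W$. So we may assume that $|u_j|\leq M$.

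Since $u_j\in X$, the difference $d_k^-(u_j)-d_k^+(u_j)$ tends to $\pm|a_+-a_-|^2|\omega_0|$ as $k\to\pm\infty$, and so it changes sign. After translating each $u_j$ by a multiple of $L$, we have
\begin{equation}\label{normal}
d_0^-(u_j)\leq d_0^+(u_j),\qquad d_1^-(u_j)\geq d_1^+(u_j).
\end{equation}
Let $u$ be a limit given by Lemma \ref{compact}. It inherits the inequalities \eqref{normal}. The first of these excludes $u\equiv a_+$ and the second excludes $u\equiv a_-$. Hence
\[
0<J_\Omega(u)\leq c.
\]
Applying \eqref{cut} to $u_j$ and letting $j\to\infty$, we obtain \eqref{key}.

\smallskip
\emph{Step 2: the limit belongs to $X$.}
Take any integers $k_j\to+\infty$ and apply Lemma \ref{compact} to the translates $v_j(s,y):=u(s+k_jL,y)$. Since $J_\Omega(u)<\infty$, the energy of $v_j$ on each bounded set tends to zero. Thus the limit $v$ has zero energy, and $v\equiv a_-$ or $v\equiv a_+$. Along the subsequence, \eqref{key} gives
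\[
C\,d_0^-(v)=\lim_{j\to\infty}C\,d_{k_j}^-(u)\geq\lim_{j\to\infty}J_{\Omega_{k_j}^-}(u)=J_\Omega(u)>0 .
\]
Therefore $v\equiv a_+$, and $d_{k_j}^+(u)\to0$ along the subsequence. As $\{k_j\}$ was arbitrary, $d_k^+(u)\to0$ as $k\to+\infty$. In the same way, the other sign in \eqref{key} gives $d_k^-(u)\to0$ as $k\to-\infty$. So $u\in X$, and $J_\Omega(u)=c$.
\end{proof}

\section{Regularity and decay}\label{section4}

\subsection{The linear estimate}
We use the following standard facts about the Neumann problem. Fix $p:=n+1$. Suppose that $v,f\in L^\infty(\Omega;\R^m)$, $\nabla v\in L^2(\Omega)$, and
\begin{equation}\label{weak}
\int_\Omega(\nabla v\cdot\nabla\varphi+f\cdot\varphi)\dd x=0,\text{ for all }\varphi\in C_c^\infty(\R^n;\R^m).
\end{equation}
Then $v$ is of class $W^{2,p}$ locally up to the boundary. In particular $v\in C^1(\overline\Omega;\R^m)$, $\Delta v=f$ a.e., and $\partial v/\partial n=0$ on $\partial\Omega$. Moreover, with $\omega_k':=\omega_{k-1}\cup\omega_k\cup\omega_{k+1}$,
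\begin{equation}\label{linear}
\sup_{\omega_k}|v|\leq C_1\big(\|f\|_{L^p(\omega_k')}+\|v\|_{L^p(\omega_k')}\big).
\end{equation}
This is the local $W^{2,p}$ theory for the scalar Laplacian on a $C^2$ domain (see \cite[Section 15]{adn} and \cite[Sections 2.3--2.4]{grisvard}), applied to each component and followed by the Sobolev embedding. The constant $C_1$ depends only on $\Omega$, $L$, and $m$; it is independent of $k$ by periodicity.

\subsection{Conclusion of the proof of Theorem \ref{teo-1}}
Let $u$ be the minimizer of Proposition \ref{minimize}. For $\varphi\in C_c^\infty(\R^n;\R^m)$ and $\varepsilon\in\R$, the map $u+\varepsilon\varphi$ belongs to $X$. Hence \eqref{weak} holds with $v=u-a_\pm$ and $f=W_u(u)$. It follows that $u\in C^1(\overline\Omega;\R^m)$ and that $u$ satisfies the Neumann condition. Then $f$ is $C^1$, so $u\in C^2(\Omega;\R^m)$ by interior Schauder theory, and the equation holds pointwise.

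We have $|f|\leq\Lambda|v|$ by \eqref{taylor}, and $|v|^p\leq(2M)^{p-2}|v|^2$. Thus \eqref{linear} gives
\begin{equation}\label{sup}
\sup_{\omega_k}|u-a_\pm|^p\leq C_2\big(d_{k-1}^\pm(u)+d_k^\pm(u)+d_{k+1}^\pm(u)\big),
\end{equation}
with $C_2$ independent of $k$. Since $u\in X$, it converges uniformly to $a_\pm$ as $s\to\pm\infty$, and so it solves \eqref{bvp}.

Finally, let $D^2W(a_+)$ be positive definite. By the uniform convergence, there are $\mu>0$ and $k_0\in\Z$ such that $W(u)\geq\mu|u-a_+|^2$ for $s\geq k_0L$. Hence the tails $D_k:=\sum_{i\geq k}d_i^+(u)$ are finite, and by \eqref{key},
\[
\mu D_{k+1}\leq J_{\Omega_k^+}(u)\leq C\,d_k^+(u)=C(D_k-D_{k+1}),\text{ for }k\geq k_0 .
\]
That is, $D_{k+1}\leq\frac{C}{C+\mu}D_k$. The right-hand side of \eqref{sup}, with the plus sign, is at most $C_2D_{k-1}$. Since $u$ is bounded, the decay estimate follows, with $\kappa=\frac1{pL}\log(1+\mu/C)$. The argument for $a_-$ is symmetric. \qed

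\section{Two complements}\label{section5}

\subsection{The maximum principle}
The competitor below is the one from \cite{af}, and the final truncation is an idea credited there to Smyrnelis. We only replace the polar form of the energy by composition with a $1$-Lipschitz map. For a proof by unique continuation when $W\in C^{1,1}$, see \cite{sou2}.

\begin{proof}[Proof of Theorem \ref{teo-2}]
We may take $a=0$. Let $g(t):=\min\{t,(2r-t)^+\}$, and set $F(z):=g(|z|)z/|z|$, $F(0):=0$. The map $F$ is continuous and is the identity on $\{|z|\leq r\}$. Away from $|z|=0,r,2r$, its differential is symmetric, with eigenvalues $g'(|z|)$ and $g(|z|)/|z|$ in $[-1,1]$. So $F$ is $1$-Lipschitz. Moreover $W(F(z))\leq W(z)$, with strict inequality for $r<|z|<2r$.

Thus $F(u)$ has the same trace as $u$, and $|\nabla F(u)|\leq|\nabla u|$ a.e. By minimality, the set $\{r<|u|<2r\}$ has measure zero. The function $\tau:=\min\{(|u|-r)^+,r\}$ belongs to $W_0^{1,2}(A)$, and its gradient vanishes a.e.\ outside this set. Hence $\tau=0$ by Poincar\'e's inequality.
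\end{proof}

\subsection{The position of the wells}\label{wells}
Suppose that Hypothesis \ref{h2} holds except that $|a|>M$ for one of the wells $a$. Then $W(Ma/|a|)\leq W(a)=0$, so the other well is $Ma/|a|$. The requirement $|a_\pm|\leq M$ excludes only this configuration. The following example shows that it cannot be omitted, already for $\Omega=\R$, even if $W$ increases along rays near the wells.

Identify $\R^2$ with $\mathbb{C}$, and take $M=1$, $a_-=1$, $a_+=11$. Let $\eta$ be smooth, positive for $|z|\leq\frac12$, and given by
\[
\eta(z)=\Big|\frac z{|z|}-1\Big|^2+(|z|-1)^2(|z|-11)^2\e^{-|z|},\text{ for }|z|\geq\tfrac12 .
\]
Its zeros are $a_\pm$, and they are nondegenerate. Put $W_0:=\e^{-1/\eta}$, extended by zero at $a_\pm$. Off the half-line $[11,\infty)$, write $z=11+\zeta^2$ with $\operatorname{Im}\zeta>0$, and set $\Phi(z):=\e^{4\zeta}$. The parabolic band $P:=\{\frac12\leq\operatorname{Im}\zeta\leq3\}$ lies in $\{\operatorname{Re}z\geq2\}$. On $P$ we have $\eta=O(1/|z|)$ and $|\Phi'|\geq2\e^{-4|\zeta|}/|\zeta|$, so $W_0\leq b|\Phi'|^2$ there for some $b>0$. Choose a smooth $\chi:\mathbb{C}\to[0,1]$ that is supported in the interior of $P$ and equals $1$ near $P':=\{1\leq\operatorname{Im}\zeta\leq2\}$. Define
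\[
W:=(1-\chi)W_0+\chi\, b|\Phi'|^2 .
\]
Then $W\geq W_0$, with equality on the closed unit disk and near the wells. So $W$ satisfies Hypothesis \ref{h1}, has positive derivative along rays near the wells, and obeys $W(tz)\geq W(z)$ for $|z|=1$ and $t\geq1$.

A solution of $u''=W_u(u)$ joining $a_-$ to $a_+$ satisfies $|u'|^2=2W(u)$, and it must cross $P'$ from one side to the other. During the crossing, $u''=2b\,\Phi'(u)\overline{\Phi''(u)}$ and $|u'|^2=2b|\Phi'(u)|^2$. As observed in \cite{abc}, differentiation then shows that $u'/\overline{\Phi'(u)}$ is constant. Hence $\Phi(u)$ moves along a straight segment. This segment avoids the origin, so the argument of $\Phi(u)$ changes by less than $\pi$. But this argument is $4\operatorname{Im}\zeta$, which changes by $4$. Therefore no such solution exists.

\end{document}
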